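\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,enumitem,geometry}
\usepackage[british]{babel}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[A short proof of the entropy bound for tight Hamilton cycles]{A short proof of the entropy bound for tight Hamilton cycles in Dirac hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a $k$-uniform hypergraph on $n$ vertices with minimum codegree at least $\delta n$, where $\delta>1/2$. Joos and Xie showed that the number $\Psi(G)$ of tight Hamilton cycles of $G$ satisfies $\log\Psi(G)\ge kh(G)-n\log\binom{n}{k-1}+n\log n-n\log e-o(n)$, where $h(G)$ is the largest entropy of a perfect fractional matching of $G$. We give a short proof, with error term $O(n^{19/20})$. It rests on the observation that many independent stationary random walks, randomly interleaved and padded with a few extra vertices, produce an almost uniformly random sequence of vertices. The only hypergraph result we use is that $G$ is Hamilton-connected.
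\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. S\'ark\"ozy, Selkow and Szemer\'edi~\cite{SSS} showed that it forces $c^nn!$ of them for some constant $c>0$, and Cuckler and Kahn~\cite{CKub,CKlb} then determined their number up to a subexponential factor.

Their answer involves a parameter that makes sense for every $k$-uniform hypergraph ($k$-graph)~$G$. A \emph{perfect fractional matching} of $G$ assigns weights $\bx_e\ge0$ to the edges so that the weights at each vertex sum to $1$. Its \emph{entropy} is
$$h(\bx)\coloneqq\sum_{e\in E(G)}\bx_e\log\frac1{\bx_e},$$
and $h(G)$ is the supremum of $h(\bx)$ over all such $\bx$. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(G)$, taken up to rotation and reflection, in which any $k$ consecutive vertices form an edge. We write $\Psi(G)$ for the number of these cycles.

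\begin{theorem}[\cite{CKub,CKlb}]
Every graph $G$ on $n$ vertices with minimum degree at least $n/2$ satisfies $\log\Psi(G)=2h(G)-n\log e-o(n)$.
\end{theorem}

For $k$-graphs, the role of the minimum degree is played by the minimum codegree $\delta_{k-1}(G)$, the least number of edges containing a set of $k-1$ vertices. Suppose $\delta_{k-1}(G)\ge\delta n$ with $\delta>1/2$ and $n$ large. R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06,RRS08} proved that $G$ has a tight Hamilton cycle, and Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO} proved that $\Psi(G)\ge e^{-O(n)}n!$. Sharp lower bounds in terms of $\delta$ for cycles that are not tight are due to Ferber, Krivelevich and Sudakov~\cite{FKS} and to Ferber, Hardiman and Mond~\cite{FHM}. Kwan, Safavi and Wang~\cite{KSW} counted the perfect matchings of $G$ in terms of $h(G)$.

The tight case was settled by Joos and Xie~\cite{JX}, who proved the next two theorems, the first with error term $o(n)$. The second is a consequence of the first and had been conjectured in~\cite{FHM}. The purpose of this paper is to give a much shorter proof of these results.

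\begin{theorem}\label{thm:main}
Fix $k\ge2$ and $\delta>1/2$. Every $k$-graph $G$ on $n$ vertices with $\delta_{k-1}(G)\ge\delta n$ and $n$ sufficiently large satisfies
$$\log\Psi(G)\ge kh(G)-n\log\binom n{k-1}+n\log n-n\log e-O(n^{19/20}).$$
\end{theorem}

\begin{theorem}\label{thm:degree}
Under the same assumptions, $\Psi(G)\ge(\delta-o(1))^nn!$.
\end{theorem}

Joos and Xie also treat looser cycles. Let $0\le\ell\le k-1$ and $(k-\ell)\mid n$. Given a cyclic ordering of $V(G)$, take the sets of $k$ consecutive vertices that start at every $(k-\ell)$th position. If all of them are edges, then these edges form a \emph{Hamilton $\ell$-cycle}. Let $\Psi_\ell(G)$ be the number of such edge sets, and let $K_n^{(k)}$ be the complete $k$-graph. With error term $o(n)$, the following is an equivalent form of~\cite[Theorem~1.8]{JX}. The small changes that our argument needs for it are given in the appendix.

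\begin{theorem}\label{thm:ell}
Under the same assumptions, if $0\le\ell\le k-1$ and $(k-\ell)\mid n$, then
$$\log\Psi_\ell(G)\ge\log\Psi_\ell(K_n^{(k)})-\frac1{k-\ell}\left(n\log\binom n{k-1}-kh(G)\right)-O(n^{19/20}).$$
\end{theorem}

Section~\ref{sec:overview} outlines the proof and its relation to earlier work, and Section~\ref{sec:prelim} lists the results we quote. In Section~\ref{sec:matching} we show that the perfect fractional matching of maximum entropy is evenly spread. Section~\ref{sec:walks} contains the interleaving argument, and Section~\ref{sec:count} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:degree}.

\section{Proof overview}\label{sec:overview}

As in~\cite{CKlb,GGJKO,JX}, a perfect fractional matching defines a random walk on $G$. Write $\log n-D$ for its entropy per step. The aim is to show that $\Psi(G)\ge e^{-Dn-o(n)}n!$.

The proof in~\cite{JX} grows one long path in many rounds. In each round it shows, by mixing and martingale estimates, that the new part of the path looks random. It then repairs the fractional matching on the remaining vertices and tracks the change in entropy. We avoid all of this by cutting a uniformly random ordering of $V(G)$ into short blocks. Each block is a uniformly random subset of $V(G)$, so one fractional matching serves for all blocks. It suffices to show that, for a typical block of size $M$, roughly an $e^{-DM}$ proportion of its orderings consist of a few tight paths.

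To see this, run $m$ independent stationary walks, and at each of $M$ times let a randomly chosen walk take a step. Given the past, the law of the next vertex is the average of $m$ transition distributions. This average is nearly uniform by the law of large numbers, and an occasional extra vertex makes it exactly uniform. So the visited vertices form an almost uniformly random $M$-set. On the other hand, listing these vertices walk by walk orders this set into a few tight paths, and a typical list has probability at most about $e^{DM}n^{-M}$. Since there are only $\binom nM$ sets, a typical set must have at least about $e^{-DM}M!$ such orderings. Finally, we join all the paths through small random sets, which costs a factor $e^{o(n)}$.

Several ingredients come from elsewhere. The walk is the one used in~\cite{GGJKO,JX}, and the bound on $D$ in Lemma~\ref{lem:walk} is the calculation in~\cite[Section~3]{JX}. Joining paths through a random reservoir goes back to~\cite{RRS06,RRS08}. Random partitions are used for counting in~\cite{FKS,FHM}, and partitions into small clusters give spread measures in~\cite{JLS,KMP}. The extra vertices are a form of rejection sampling~\cite{vN}, and hiding one biased sample among many independent ones is also the idea behind the convex split lemma~\cite{ADJ}. We have not seen Lemmas~\ref{lem:matching} and~\ref{lem:rich} before. The former replaces the approximate maximiser of~\cite[Lemma~3.1]{KSW}, on which~\cite{JX} relies.

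\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
The theorems do not depend on the base of the logarithm, and from now on we use natural logarithms. Throughout, $k\ge2$ and $\delta=1/2+\gamma$ with $\gamma>0$ are fixed, $n$ is sufficiently large, and $G$ is a $k$-graph on a set $V$ of $n$ vertices with $\delta_{k-1}(G)\ge\delta n$. Implicit constants depend only on $k$ and $\gamma$.

We write $S+v$ for $S\cup\{v\}$. A \emph{neighbour} of a $(k-1)$-set $S$ is a vertex $v$ with $S+v\in E(G)$. The underlying set of a tuple $\vec S$ is $S$. For an edge weighting $\bx$ we put $\bx_S\coloneqq\sum_{e\supseteq S}\bx_e$, and $\bx_f\coloneqq0$ if $f$ is a $k$-set that is not an edge. Every perfect fractional matching has total weight $n/k$.

\subsection{Dirac hypergraphs}
A \emph{path} is a sequence of distinct vertices in which any $k$ consecutive ones form an edge. In particular, every sequence of fewer than $k$ distinct vertices is a path, including the empty one. A sequence of distinct vertices \emph{splits into $s$ paths} if it is a concatenation of $s$ paths. We use the following form of the theorem of R\"odl, Ruci\'nski and Szemer\'edi.

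\begin{lemma}[{\cite[Lemma~3.7]{GGJKO}}]\label{lem:connected}
For $k\ge2$ and $\eta>0$ there is $n_0$ with the following property. Let $F$ be a $k$-graph on $n'\ge n_0$ vertices with $\delta_{k-1}(F)\ge(1/2+\eta)n'$, and let $\vec S,\vec T$ be disjoint $(k-1)$-tuples of distinct vertices. Then some path through all vertices of $F$ begins with $\vec S$ and ends with~$\vec T$.
\end{lemma}

The next bound is needed only to deduce Theorem~\ref{thm:degree}. As~\cite{KSW} is concerned with the case $k\mid n$, we record a proof for all $n$ in the appendix.

\begin{lemma}[{\cite[Theorem~6.1]{KSW}}]\label{lem:hbound}
We have $kh(G)\ge n\log\binom n{k-1}+n\log\delta$.
\end{lemma}

\subsection{Probabilistic tools}
Besides the inequalities of Markov and Chebyshev, we use only Hoeffding's inequality.

\begin{lemma}[\cite{Hoeffding}]\label{lem:hoeffding}
Let $Y$ be the average of $m$ random variables with values in $[0,K]$ that are either independent or sampled without replacement from a finite population. For $a>0$, each of the events $Y\ge\ex[Y]+a$ and $Y\le\ex[Y]-a$ has probability at most $\exp(-2a^2m/K^2)$.
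\end{lemma}

\section{Fractional matchings of maximum entropy}\label{sec:matching}

We first show that an exact maximiser of the entropy has small transition probabilities. Put $K\coloneqq15k/\gamma^3$.

\begin{lemma}\label{lem:matching}
There is a perfect fractional matching $\bx$ of $G$ with $h(\bx)=h(G)$ such that $\bx_S>0$ and $\bx_{S+v}\le K\bx_S/n$ for every $(k-1)$-set $S$ and every vertex $v\notin S$.
\end{lemma}

\begin{proof}
Every edge extends greedily to a path on $2k-2$ vertices, which Lemma~\ref{lem:connected} closes into a tight Hamilton cycle. Giving weight $1/k$ to the edges of such a cycle yields a perfect fractional matching. By averaging these, we obtain a perfect fractional matching $\by$ that is positive on all edges.

By compactness, some perfect fractional matching $\bx$ maximises $h$. It is positive on all edges, as otherwise $h((1-t)\bx+t\by)-h(\bx)$ would be positive, of order $t\log(1/t)$, as $t\downarrow0$. So Lagrange multipliers give numbers $a_v$ with $-1-\log\bx_e=\sum_{v\in e}a_v$ for every edge $e$. In other words, there are $\lambda_v>0$ such that
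$$\bx_e=\lambda_e\quad\text{for all }e\in E(G),\qquad\text{where }\lambda_T\coloneqq\prod_{v\in T}\lambda_v.$$

Let $A$ consist of the $\lceil(1+\gamma)n/2\rceil$ vertices with the smallest values of $\lambda$, and let $\mu\coloneqq\max_{v\in A}\lambda_v$. Every $(k-1)$-set $S$ has at least $\gamma n/3$ neighbours outside $A$, so
\begin{equation}\label{eq:xS}
\bx_S\ge\lambda_S\,\mu\gamma n/3.
\end{equation}
Fix a vertex $v$ and put $\Lambda\coloneqq\sum_T\lambda_T$, where $T$ runs over the $(k-2)$-subsets of $V\setminus\{v\}$. We have $\sum_e\bx_e(|e\cap A|-1)=|A|-n/k\ge\gamma n/2$, and the edges containing $v$ contribute at most $k-1$ to this sum. Since $j-1\le\binom j2$ for all integers $j\ge0$, it follows that
$$\frac{\gamma n}3\le\sum_{e\not\ni v}\bx_e\binom{|e\cap A|}2\le\frac{n^2}2\mu^2\Lambda.$$
Together with~\eqref{eq:xS}, this gives
$$k-1=\sum_T\bx_{T+v}\ge\lambda_v\Lambda\frac{\mu\gamma n}3\ge\frac{2\gamma^2}9\cdot\frac{\lambda_v}\mu.$$
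Hence $\lambda_v\le5k\mu/\gamma^2$, and~\eqref{eq:xS} yields $\bx_{S+v}\le\lambda_S\lambda_v\le K\bx_S/n$.
\end{proof}

\section{Interleaving random walks}\label{sec:walks}

\subsection{The stationary walk}
Fix $\bx$ as in Lemma~\ref{lem:matching}. Let $X=(X_1,\dots,X_k)$ be a uniformly random ordering of a random edge, where the edge $e$ is chosen with probability $k\bx_e/n$. Then $X$ is exchangeable, each $X_i$ is uniform on $V$, and $\{X_1,\dots,X_{k-1}\}$ equals a given $(k-1)$-set $S$ with probability $\bx_S/n$. Let $\pi$ be the law of $(X_1,\dots,X_{k-1})$, and put
$$p(\vec S,v)\coloneqq\pr[X_k=v\mid(X_1,\dots,X_{k-1})=\vec S].$$
This equals $\bx_{S+v}/\bx_S$ if $v$ is a neighbour of $S$, and $0$ otherwise.

The \emph{walk} starts in a random state with law $\pi$. In state $\vec S=(s_1,\dots,s_{k-1})$, it \emph{emits} the vertex $v$ with probability $p(\vec S,v)$ and moves to the state $(s_2,\dots,s_{k-1},v)$. The vertices of the initial state do not count as emitted. Define
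$$D\coloneqq\sum_{\vec S,v}\pi(\vec S)\,p(\vec S,v)\log\bigl(np(\vec S,v)\bigr).$$

\begin{lemma}\label{lem:walk}
The walk has the following properties.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The state has law $\pi$ at all times, and $\sum_{\vec S}\pi(\vec S)p(\vec S,v)=1/n$ for all $v\in V$.
\item $p(\vec S,v)\le K/n$ for all $\vec S$ and $v$.
\item If the vertices emitted so far are distinct, then they form a path.
\item $0\le D\le\log\binom n{k-1}-\frac knh(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $(X_2,\dots,X_k)$ has law $\pi$ and $X_k$ is uniform. Part (ii) is Lemma~\ref{lem:matching}, and (iii) is immediate. We have $D\ge0$ since a distribution on $V$ has entropy at most $\log n$. Finally, Jensen's inequality gives
\[
D=\log n+\sum_e\frac{k\bx_e}n\log\bx_e+\sum_S\frac{\bx_S}n\log\frac1{\bx_S}\le\log n-\frac knh(G)+\log\left(\frac1n\binom n{k-1}\right).\qedhere
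\]
\end{proof}

\subsection{Most small sets have many good orderings}
Put
$$q\coloneqq\lfloor n^{1/10}\rfloor,\qquad m\coloneqq q^3,\qquad M\coloneqq q^4,\qquad\eps\coloneqq q^{-1/2}.$$
Call an $M$-subset of $V$ \emph{rich} if at least $e^{-(D+2\eps)M}M!$ of its orderings split into $3m$ paths. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:rich}
All but an $O(q^{-2})$ proportion of the $M$-subsets of $V$ are rich.
\end{lemma}

\begin{proof}
Take $m$ independent copies of the walk, numbered $1,\dots,m$. Independently of them, draw independent \emph{labels} $I_1,\dots,I_M$ with $\pr[I_t=0]=1/q$ and $\pr[I_t=j]=(1-1/q)/m$ for $1\le j\le m$. We generate a sequence $R=(R_1,\dots,R_M)\in V^M$ as follows. Suppose that the walks are in the states $\vec S_1,\dots,\vec S_m$ just before time $t$, and put
$$\rho_t(v)\coloneqq\frac1n-\frac{1-1/q}m\sum_{j=1}^mp(\vec S_j,v)\qquad\text{for }v\in V.$$
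These numbers sum to $1/q$. Call $t$ \emph{balanced} if they are all non-negative.
\begin{itemize}
\item If $I_t=j\neq0$, then walk $j$ takes one step, $R_t$ is the vertex it emits, and $p_t\coloneqq p(\vec S_j,R_t)$.
\item If $I_t=0$, then no walk moves. We draw $R_t$ from the distribution $q\rho_t$ if $t$ is balanced, and uniformly from $V$ otherwise.
\end{itemize}
The initial states, together with $I_s$ and $R_s$ for $s<t$, determine whether $t$ is balanced. If it is, then given this information we have $R_t=v$ with probability $\rho_t(v)+\frac{1-1/q}m\sum_jp(\vec S_j,v)=1/n$. Consequently,
\begin{equation}\label{eq:uniform}
\pr[\text{all times are balanced and }R=\vec a]\le n^{-M}\qquad\text{for every }\vec a\in V^M.
\end{equation}

We claim that with probability $1-O(q^{-2})$ all of the following hold.
\begin{enumerate}[label=(\alph*)]
\item All times are balanced.
\item The entries of $R$ are distinct.
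\item At most $2m$ labels are $0$.
\item $\sum_{t\colon I_t\ne0}\log(np_t)\le(D+\eps)M$.
\end{enumerate}

Given the labels, the states $\vec S_1,\dots,\vec S_m$ before any fixed time $t$ are independent with law $\pi$. So for each $v$, the variables $np(\vec S_j,v)$ are independent, have mean $1$ and lie in $[0,K]$, by Lemma~\ref{lem:walk}. If $\rho_t(v)<0$, then their average exceeds $1+1/q$. By Lemma~\ref{lem:hoeffding}, (a) therefore fails with probability at most $Mn\exp(-2q/K^2)$.

By~\eqref{eq:uniform}, the probability that (a) holds and (b) fails is at most $M^2/n\le q^{-2}$. The number of zero labels is binomial with mean $m$, so by Chebyshev's inequality (c) fails with probability at most $1/m$.

For (d), put $Y_t\coloneqq\log(np_t)-D$ if $I_t\ne0$, and $Y_t\coloneqq0$ otherwise. Given the labels, $Y_t$ has mean $0$ and variance at most $\max_{0<z\le K}z\log^2z=O(1)$, and $Y_s,Y_t$ are independent unless $I_s=I_t\ne0$. For $s\ne t$, the latter event has probability at most $1/m$. Hence $\ex[(\sum_tY_t)^2]=O(M+M^2/m)=O(M^2/m)$. By Chebyshev's inequality, $\sum_tY_t\le\eps M$ except with probability $O(1/(\eps^2m))=O(q^{-2})$. As $D\ge0$, this gives (d) and proves the claim.

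Now condition on the initial states and on labels satisfying (c). Let $R^*$ be obtained by sorting the entries of $R$ by label, keeping entries with equal labels in their original order. Then $R^*$ determines $R$ and all the $p_t$. If (b) holds, then $R^*$ splits into $3m$ paths, namely one for each walk and at most $2m$ single vertices. Moreover, every value of $R^*$ for which (d) holds has conditional probability at most
$$\prod_{t\colon I_t\ne0}p_t\le n^{2m-M}e^{(D+\eps)M}.$$
The $M$-sets that are not rich have in total at most $\binom nMM!\,e^{-(D+2\eps)M}\le n^Me^{-(D+2\eps)M}$ orderings that split into $3m$ paths. So the probability that (b)--(d) hold and the set of entries of $R$ is not rich is at most
$$n^{2m}e^{-\eps M}=\exp(2q^3\log n-q^{7/2})=O(q^{-2}).$$

Thus, with probability $1-O(q^{-2})$, all times are balanced and $R$ is an ordering of a rich set. By~\eqref{eq:uniform}, the rich sets have at least $(1-O(q^{-2}))n^M$ orderings in total. Since $n^M\ge\binom nMM!$, the lemma follows.
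\end{proof}

\section{Counting Hamilton cycles}\label{sec:count}

\subsection{Joining paths}
Put $u\coloneqq\lceil\log^2n\rceil$. A $u$-set $U\subseteq V$ is a \emph{connector} if every $(k-1)$-subset of $V$ has at least $(1/2+\gamma/2)u$ neighbours in $U$.

\begin{lemma}\label{lem:join}
Suppose $r\ge2$ and $V$ is partitioned into paths $P_1,\dots,P_r$ and connectors $U_1,\dots,U_r$. Then $G$ has a tight Hamilton cycle that contains every $P_i$ as a segment.
\end{lemma}

\begin{proof}
If $P_i$ has fewer than $k-1$ vertices, then we extend it to exactly $k-1$ vertices by moving arbitrary vertices from $U_i$ to its end. Let $\vec S_i$ be the last $k-1$ vertices of $P_i$ and let $\vec T_i$ be the first $k-1$ vertices of $P_{i+1}$, with indices modulo $r$. The set $W_i\coloneqq S_i\cup U_i\cup T_i$ differs from a connector in $O(1)$ vertices, so $\delta_{k-1}(G[W_i])\ge(1/2+\gamma/3)|W_i|$. By Lemma~\ref{lem:connected}, we can order $U_i$ so that $\vec S_iU_i\vec T_i$ is a path. In the cyclic ordering $P_1U_1P_2U_2\cdots P_rU_r$, any $k$ consecutive vertices lie in some $P_i$ or in some $\vec S_iU_i\vec T_i$, and hence form an edge.
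\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r\coloneqq\lceil5n/q\rceil$. Cut an ordering $\sigma$ of $V$ into $r$ intervals of length $u$, followed by as many \emph{blocks} of length $M$ as possible and a remainder of fewer than $M$ vertices. Call $\sigma$ \emph{good} if the first $r$ intervals are connectors and the rest of $\sigma$ splits into $r$ paths.

Choose $\sigma$ uniformly at random, and first reveal only the vertex sets of the intervals and blocks. Each is a uniformly random set of its size. By Lemma~\ref{lem:hoeffding}, the first $r$ sets are all connectors except with probability at most $rn^{k-1}\exp(-\gamma^2u/2)=o(1)$. By Lemma~\ref{lem:rich} and Markov's inequality, at most $n/q$ vertices lie in blocks that are not rich, except with probability $O(1/q)$.

Fix an outcome for which both events hold. The orderings of the blocks are independent and uniform, so with probability at least $e^{-(D+2\eps)n}$ every rich block splits into $3m$ paths. In that case $\sigma$ is good: treating each vertex of the other blocks and of the remainder as a path, we use at most $3mn/M+n/q+M\le r$ paths. So there are at least $\frac12e^{-(D+2\eps)n}n!$ good orderings.

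For each good ordering $\sigma$, Lemma~\ref{lem:join} provides a tight Hamilton cycle $C$ such that $\sigma$ is a concatenation of $r(u+1)$ segments of $C$, namely $ru$ single vertices and $r$ paths. A cycle has at most $n^3$ segments, counting both directions and the empty segment. So each $C$ arises from at most $n^{3r(u+1)}$ good orderings. Since $\eps n=O(n^{19/20})$ and $ru\log n=O(n^{9/10}\log^3n)$, we conclude that
\begin{equation}\label{eq:strong}
\log\Psi(G)\ge\log n!-Dn-O(n^{19/20}).
\end{equation}
The theorem now follows from Lemma~\ref{lem:walk}(iv) and $\log n!\ge n\log n-n\log e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Lemmas~\ref{lem:walk}(iv) and~\ref{lem:hbound} give $D\le\log(1/\delta)$. Substitute this into~\eqref{eq:strong}.
\end{proof}

\section{Conclusion}

Joos and Xie~\cite{JX} ask whether the bound in Theorem~\ref{thm:main} is tight up to $o(n)$ for all $k$-graphs satisfying its assumptions. Inequality~\eqref{eq:strong} shows that it is not, because the use of Jensen's inequality in Lemma~\ref{lem:walk} can lose a constant.

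Indeed, let $k=3$, split $V$ into three equal parts, and let $G$ consist of all triples that do not lie inside one part. Pairs inside a part have $2n/3$ neighbours, and all other pairs have $n-2$. Every vertex has degree $(8/9+o(1))\binom n2$ and these degrees are equal, so the maximiser $\bx$ is constant. Theorem~\ref{thm:main} therefore gives $\Psi(G)\ge(8/9-o(1))^nn!$. However, the state of the walk lies inside a part with probability $1/4+o(1)$, so $D=\frac14\log\frac32+o(1)$. As $(2/3)^{1/4}>0.9>8/9$, inequality~\eqref{eq:strong} gives $\Psi(G)\ge0.9^nn!$ for large $n$. We do not address upper bounds on $\Psi(G)$ here.

\section*{Appendix}

The proof of Theorem~\ref{thm:main} does not depend on this appendix. We write $H$ for Shannon entropy.

\subsection*{Counting Hamilton $\ell$-cycles}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Put $d\coloneqq k-\ell$. A \emph{window} is a set of $k$ consecutive vertices of a sequence. Call a sequence of distinct vertices an \emph{$\ell$-segment} if there is a residue class modulo $d$ such that all windows starting at a position in this class are edges. We call these windows \emph{marked}. Every sequence of fewer than $k$ distinct vertices is an $\ell$-segment. We repeat the proof of Theorem~\ref{thm:main} with $\ell$-segments in place of paths. Two steps change.

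The first is the walk. Let $X$ be as in Section~\ref{sec:walks}. The states are now the tuples of $i$ distinct vertices with $\ell\le i\le k-1$. In a state $\vec S$ of length $i$, the walk emits $v$ with probability
$$p(\vec S,v)\coloneqq\pr[X_{i+1}=v\mid(X_1,\dots,X_i)=\vec S]$$
and appends $v$ to $\vec S$. If the tuple then has length $k$, its first $d$ entries are deleted. Let $\pi$ be the law of $(X_1,\dots,X_i)$, where $i\in\{\ell,\dots,k-1\}$ is uniform and independent of $X$.

Exchangeability gives Lemma~\ref{lem:walk}(i). It also shows that $p(\vec S,v)$ is an average of values of $\pr[X_k=v\mid X_1,\dots,X_{k-1}]$, which gives (ii). The walk completes an edge at every $d$th step, which gives (iii) for $\ell$-segments. With $D$ defined by the same formula as before, we have $dD=\sum_{i=\ell}^{k-1}(\log n-H(X_{i+1}\mid X_1,\dots,X_i))$. The summands are non-negative for all $0\le i\le k-1$, and $H(X)=\frac knh(G)+\log((k-1)!\,n)$. So the chain rule yields
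\begin{equation*}
0\le dD\le k\log n-H(X)=\log\binom n{k-1}-\frac knh(G)+O(1/n).\tag{$*$}
\end{equation*}
The proof of Lemma~\ref{lem:rich} uses only (i)--(iii) and $D\ge0$, so it applies unchanged.

The second change is in Lemma~\ref{lem:join}. After extending the short $P_i$, we move fewer than $d$ vertices from $U_{i+1}$ to $U_i$, for $i=1,\dots,r-1$ in turn. In the order $P_1U_1\cdots P_rU_r$, such a move shifts $P_{i+1}$ and no other $P_j$. We can therefore arrange that the marked windows of all the $P_i$ start in the same residue class modulo $d$. Each $U_i$ changes by $O(1)$ vertices, so we can order the $U_i$ as before, and then every cyclic window that is not inside some $P_i$ is an edge. Since $d\mid n$, a rotation gives an ordering of $V$ whose cyclic windows starting at positions $1,d+1,2d+1,\dots$ are all edges.

The count leading to~\eqref{eq:strong} now gives at least $n!\exp(-Dn-O(n^{19/20}))$ orderings with this property. By symmetry, every Hamilton $\ell$-cycle arises from exactly $n!/\Psi_\ell(K_n^{(k)})$ orderings. The theorem follows from~$(*)$.
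\end{proof}

\subsection*{Entropy and minimum codegree}
The reduction to a bipartite graph below is from~\cite{KSW}, and the weighting follows the idea of Cuckler and Kahn~\cite{CKlb}.

\begin{proof}[Proof of Lemma~\ref{lem:hbound}]
Form a bipartite graph $B$ with classes $\binom V{k-1}$ and $V$ by joining each $(k-1)$-set to its neighbours. Every node $y$ is adjacent to a proportion $d_y\ge\delta$ of the opposite class, since a vertex of $G$ lies in at least $\binom{n-1}{k-2}\delta n/(k-1)=\delta\binom n{k-1}$ edges. For a function $a$ on the nodes, let $(Qa)_y$ be the sum of $a$ over the non-neighbours of $y$ in the opposite class, divided by the size of that class. Put $c\coloneqq1/(2\delta-1)$. The map $a\mapsto((1+(Qa)_y)/d_y)_y$ sends $[0,c]^{V(B)}$ to itself and is a contraction in the maximum norm. Let $a$ be its fixed point, and let $\alpha$ and $\beta$ be the means of $a$ on $\binom V{k-1}$ and on $V$.

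Put $z(S,v)\coloneqq a_S+a_v$ on the edges of $B$ and $z(S,v)\coloneqq0$ elsewhere. The mean of $z(S,\cdot)$ is $d_Sa_S+\beta-(Qa)_S=1+\beta$, and likewise the mean of $z(\cdot,v)$ is $1+\alpha$. Hence $\alpha=\beta$. With $N\coloneqq n\binom n{k-1}$, the function $z/((1+\alpha)N)$ is thus the law of a random edge $(S,v)$ of $B$ with uniform marginals. By Jensen's inequality and $\alpha\le c$,
$$H(S,v)\ge-\log\frac{\ex[a_S+a_v]}{(1+\alpha)N}=\log N-\log\frac{2\alpha}{1+\alpha}\ge\log(\delta N).$$
The random edge $f\coloneqq S+v$ of $G$ contains each vertex with probability $k/n$, and $H(f)\ge H(S,v)-\log k$. So $\by_e\coloneqq\frac nk\pr[f=e]$ defines a perfect fractional matching with
\[
kh(\by)=n\left(H(f)-\log\frac nk\right)\ge n\log\frac{\delta N}n=n\log\binom n{k-1}+n\log\delta.\qedhere
\]
\end{proof}

\end{document}
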